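\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Sparsity by counting trees]{A short proof of sparsity for the random
standard quadratic optimization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Pittel proved that a random quadratic form on the standard simplex in
$\mathbb R^n$ is likely to attain its minimum at a point with at most
polylogarithmically many positive components, provided that the left tail of
the entries has a prescribed asymptotic form. We obtain their results by
counting trees. For independent entries with an arbitrary common continuous
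distribution, one union bound shows that the support has size $k$ or more with
probability at most $5ne^{-k/16}$, and that its likely size is at most
$(1+o(1))\log n/\log\log n$. Variants of the count give a superexponential
bound, uniform in $n$, for their left-bounded distributions, and cover the
matrices $(M+M^T)/2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

For a symmetric $n\times n$ matrix $Q$, the standard quadratic optimization
problem (Bomze \cite{Bom}) is
\begin{equation}\label{stqp}
\min\{\bx^TQ\bx:\ \bx\ge\mathbf 0,\ \be^T\bx=1\},
\end{equation}
where $\be=(1,\dots,1)^T$. Let $K_n$ be the largest size of the support
$\{i:x_i>0\}$ of a global minimizer. Unless stated otherwise, the entries
$Q_{ij}$, $i\le j$, are independent, with a common continuous distribution
function $F$.

Chen, Peng and Zhang \cite{CPZ} showed that $K_n$ is bounded in probability
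when $F$ is concave on its support. Chen and Peng \cite{CPe} treated the
Gaussian orthogonal ensemble, for which Chen \cite{C2} has since found the
asymptotics of $\pr\{K_n>1\}$. Our subject is the following group of results
of Chen and Pittel \cite[Theorems 1.1--1.4 and 3.9]{CPi}. Fix
$\alpha>e\sqrt2$ and put $k_n=\lceil\alpha\sqrt n\,\rceil$.

\begin{itemize}
\item[(A)] For every continuous $F$,
$\pr\{K_n\ge k_n\}=O\bigl((e\sqrt2/\alpha)^{2\alpha\sqrt n}\bigr)$.

\item[(B)] Let $F(u)=\rho u^\nu+O(u^{\nu+1})$ as $u\downarrow0$, where
$\rho,\nu>0$. Under further conditions on the density,
$\pr\{K_n=k\}\le e^{-c_\nu k+o(k)}$ for $k\le k_n$, with an explicit
$c_\nu\in(0,2\log2-1]$.

\item[(C)] Suppose that, for some real $a,u_0$ and positive $b,c,r,\kappa$,
\begin{equation}\label{tail}
F(u)=\bigl(c+O(|u|^{-\kappa})\bigr)|u|^a e^{-r|u-u_0|^b},\qquad u\to-\infty.
\end{equation}
If $b>1$, then for $k\le k_n$,
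\[
\pr\{K_n\ge k\}=O\Bigl(n(8/9)^{k/4}
+n\exp\bigl(-\tfrac{k}{2e}(\log\tfrac nk)^{\min(0,a/b)}\bigr)\Bigr).
\]

\item[(D)] If \eqref{tail} holds with $b\le1$, then for large $n$,
\[
\pr\{K_n\ge\log^\sigma n\}<\exp(-\log^{1+d}n)
\]
whenever $0<d<b(\sigma-\sigma(a,b))/2$, with an explicit $\sigma(a,b)\ge2$.
\end{itemize}

The proofs of (B)--(D) in \cite{CPi} estimate an integral over the order
statistics of a row of $Q$, with a separate analysis for each type of tail. It
turns out that (C) and (D) do not depend on the tail at all.

\begin{theorem}\label{main}
Let $F$ be continuous. For all integers $n,k\ge2$ and all $t>0$,
\begin{align}
\pr\{K_n\ge k\}&\le\Bigl(\frac{2e^2n}{k^2}\Bigr)^k,\label{sets}\\
\pr\{K_n\ge k\}&\le e^{-t}+\frac{n}{tk^2}\Bigl(\frac{2e^2t}{k}\Bigr)^k.
\label{trees}
\end{align}
In particular,
\begin{equation}\label{clean}
\pr\{K_n\ge k\}\le5ne^{-k/16}.
\end{equation}
\end{theorem}

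\noindent{\bf Notes.} {\bf (i)} The bound \eqref{sets} is essentially the one
used in \cite{CPi}; at $k=k_n$ it gives (A).
{\bf (ii)} Since $\log(9/8)<1/8$, we have $e^{-k/16}<(8/9)^{k/4}$. So
\eqref{clean} gives (C).
{\bf (iii)} The parameters in (D) satisfy $\sigma>1+d>1$. So \eqref{clean},
with $k=\lceil\log^\sigma n\rceil$, gives (D).
{\bf (iv)} Taking $t=\log k$ in \eqref{trees} shows that
$\pr\{K_n\ge(1+\varepsilon)\log n/\log\log n\}\to0$ for every $\varepsilon>0$.
For normal entries, (C) gives only the order $\log^{3/2}n$.

\medskip
The next theorem contains (B), and requires no density.

\begin{theorem}\label{bounded}
Let $F$ be continuous, with $F(u)\sim\rho u^\nu$ as $u\downarrow0$ for some
$\rho,\nu>0$. Then, as $k\to\infty$, uniformly in $n$,
\[
\pr\{K_n=k\}\le\exp\bigl(-(\tfrac12-o(1))\,k\log k\bigr).
\]
\end{theorem}

Two supplements account for the remaining claims of \cite{CPi}. First, (C) and
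(D) are extended there, with a modified $a$, to symmetrized matrices
\cite[Theorems 3.11 and 3.12]{CPi}. These extensions follow, as in Notes (ii)
and (iii), from the next bound.

\begin{theorem}\label{symm}
Let $Q=(M+M^T)/2$, where the entries of $M$ are independent with a continuous
distribution function $G$, and $-\log G(u)\sim r|u|^b$ as $u\to-\infty$, for
some $r,b>0$. Then
\[
\pr\{K_n\ge k\}=O(ne^{-2k}),
\]
uniformly for $k\le k_n$ if $b\ge1$, and for $k\le n^\delta$ if $b<1$, with
some $\delta=\delta(b)>0$.
\end{theorem}

Second, the threshold $\log^\sigma n$ in (D) is the one that appears in the
proof, \cite[Theorem 3.9]{CPi}, whereas \cite[Theorem 1.4]{CPi} is printed
with the smaller threshold $\log^{1+d}n$. We prove this stronger reading too.
(For symmetrized matrices it is immediate from Theorem \ref{symm}.)

\begin{theorem}\label{printed}
Let $F$ be continuous and $d>0$. For all large $n$,
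\[
\pr\{K_n>\log^{1+d}n\}<\exp(-\log^{1+d}n).
\]
\end{theorem}

Our proof joins two known ideas. One is that a pairwise second-order
condition, (b) in Lemma \ref{opt}, is unlikely to hold on a large set. This
goes back to Kingman's study of stable polymorphisms \cite{Kin}; see also
Pittel \cite{Pit}. Chen and Peng \cite{CPe} bounded its probability on a given
$k$-set by $2^k/(k+1)!$, which leads to (A). The other idea is from Chen's work
\cite{C1} on a semidefinite relaxation of \eqref{stqp}. He splits the problem
over the components of the \emph{defect graph}, formed by the entries below
$m=\min_iQ_{ii}$, and excludes five-vertex trees from this graph by Cayley's
formula. That argument needs $n^5\ex[F(m)^4]\to0$, where $F$ is the
off-diagonal distribution. When all entries have the same distribution, this
quantity is asymptotic to $24n$, and the graph may even have a giant component.

The new observation is that the two ideas can be used together. The
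second-order condition remains almost as unlikely when it is waived on the
edges of a tree, and it is then independent of the entries on that tree.

Section \ref{prelim} contains two lemmas, from which Theorem \ref{main} follows
at the start of Section \ref{proofs}. The rest of that section proves the
other theorems, and Section \ref{concl} concludes.

\section{Preliminaries}\label{prelim}

The first lemma is deterministic. Parts (a) and (b) are classical, and (c) is
a version of the decomposition in \cite[Section 3]{C1}.

\begin{lemma}\label{opt}
Let $\bx$ solve \eqref{stqp}, with support $S$ and value $\lambda$, and let
$m=\min_iQ_{ii}$. Then
\begin{itemize}
\item[(a)] $\sum_{j\in S}Q_{ij}x_j=\lambda\le m$ for all $i\in S$;
\item[(b)] $Q_{ij}\le\max(Q_{ii},Q_{jj})$ for all $i,j\in S$;
\item[(c)] the pairs $\{i,j\}\subseteq S$ with $Q_{ij}\le m$ form a connected
graph on $S$.
\end{itemize}
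\end{lemma}

\begin{proof}
The unit vectors $\be_i$ are feasible, so $\lambda\le m$. For distinct
$i,j\in S$, the value of the form at $\bx+s(\be_i-\be_j)$ has a local minimum
at $s=0$. The first derivative gives $(Q\bx)_i=(Q\bx)_j$, and this common value
must be $\bx^TQ\bx=\lambda$. The second derivative gives
$2Q_{ij}\le Q_{ii}+Q_{jj}$, whence (b).

Let $A=Q-\lambda\be\be^T$. Then $\bx^TA\bx=0$ and, by homogeneity,
$\by^TA\by\ge0$ for all $\by\ge\mathbf0$. If (c) fails, then $\bx=\by+\bz$ with
nonzero $\by,\bz\ge\mathbf0$ such that $A_{ij}>0$ whenever $y_iz_j>0$. Hence
$\bx^TA\bx\ge2\by^TA\bz>0$, a contradiction.
\end{proof}

For $J\subseteq[n]$ and a forest $T$ on $J$, viewed as a set of edges, define
the event
\[
D(J,T)=\bigl\{Q_{ij}\le\max(Q_{ii},Q_{jj})\text{ for all pairs }
\{i,j\}\subseteq J\text{ not in }T\bigr\}.
\]
The second lemma extends the estimate of \cite{CPe}, which concerns
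$T=\emptyset$.

\begin{lemma}\label{forest}
If $|J|=k\ge1$, then for every forest $T$ on $J$,
\[
\binom nk\,\pr\{D(J,T)\}\le\Bigl(\frac{2e^2n}{k^2}\Bigr)^k.
\]
\end{lemma}

\begin{proof}
Almost surely there are no ties. Fix one of the $k!$ possible orders of the
diagonal entries on $J$, and label $J$ so that it reads
$Q_{11}<\dots<Q_{kk}$. Let $B_j$ consist of the entries $Q_{hi}$ with
$h\le i\le j$ and $\{h,i\}\notin T$. A forest has fewer than $j$ edges on $j$
vertices, so $|B_j|>\binom j2$.

If this order and $D(J,T)$ both occur, then $Q_{jj}$ is the largest member of
$B_j$ for every $j$. For a given $j$, the latter event has probability
$1/|B_j|$ and, by symmetry, is independent of the relative order of the other
members of $B_j$. That relative order determines the events with smaller
indices. So all $k$ events occur with probability
\[
\prod_{j=1}^k\frac1{|B_j|}\le\prod_{j=2}^k\binom j2^{-1}
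=\frac{k\,2^{k-1}}{(k!)^2}\le\Bigl(\frac{2e^2}{k^2}\Bigr)^k,
\]
as $k!\ge\sqrt k\,(k/e)^k$. Sum over the orders and use $\binom nk k!\le n^k$.
\end{proof}

Finally, for $0<t<n$ choose a number $\theta(t)$ with
$\pr\{Q_{11}\le\theta(t)\}=t/n$, and put $\theta(t)=\infty$ for $t\ge n$. In
both cases
\begin{equation}\label{theta}
\pr\{Q_{11}\le\theta(t)\}\le t/n,\qquad\pr\{m>\theta(t)\}\le e^{-t}.
\end{equation}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
If $K_n\ge k$, then $D(J,\emptyset)$ holds for some $k$-set $J$, by Lemma
\ref{opt}(b). So Lemma \ref{forest} gives \eqref{sets}.

Let $\theta=\theta(t)$, and suppose that $K_n\ge k$ and $m\le\theta$. A
connected graph with at least $k$ vertices contains a tree with exactly $k$
vertices. By Lemma \ref{opt}(b,c), there are therefore a $k$-set $J$ and a tree
$T$ on $J$ such that the $k-1$ entries on $T$ are at most $\theta$, and
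$D(J,T)$ holds. For fixed $(J,T)$ these two events involve disjoint sets of
entries, so they are independent. By \eqref{theta},
\begin{equation}\label{union}
\pr\{K_n\ge k\}\le e^{-t}+F(\theta)^{k-1}\sum_{(J,T)}\pr\{D(J,T)\}.
\end{equation}
By Cayley's formula there are $k^{k-2}$ trees on each $J$. So, by Lemma
\ref{forest}, the last term is at most
\[
\Bigl(\frac tn\Bigr)^{k-1}k^{k-2}\Bigl(\frac{2e^2n}{k^2}\Bigr)^k
=\frac{n}{tk^2}\Bigl(\frac{2e^2t}{k}\Bigr)^k,
\]
which proves \eqref{trees}. Now take $t=k/16$. Since
$2e^2/16<15/16<e^{-1/16}$, we get
$\pr\{K_n\ge k\}\le(1+16n/k^3)e^{-k/16}\le5ne^{-k/16}$.
\end{proof}

This establishes (A), (C) and (D).

\subsection{Left-bounded distributions}
To remove the factor $n$ we count stars, whose centers will turn out to have
small diagonal entries. Call $v$ an \emph{$(\ell,y)$-center} if there is an
$\ell$-set $J\not\ni v$ such that $Q_{vj}\le y$ for all $j\in J$, and
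$D(J,\emptyset)$ holds. This event does not involve $Q_{vv}$. By independence
and Lemma \ref{forest},
\begin{equation}\label{star}
\pr\{v\text{ is an $(\ell,y)$-center}\}
\le\Bigl(\frac{2e^2nF(y)}{\ell^2}\Bigr)^\ell.
\end{equation}

\begin{proof}[Proof of Theorem \ref{bounded}]
The entries are almost surely positive. On $(0,\infty)$ the ratio
$F(u)/\min(u,1)^\nu$ lies between two positive constants. Hence, for some
$L\ge1$, we have $F(su)\le Ls^\nu F(u)$ for all $s\ge1$ and $0<u\le\infty$.

Let $k\ge2$, $t=k\log k$ and $\theta=\theta(t)$. Suppose that $m\le\theta$ and
that a minimizer $\bx$ has support $S$ of size $k$. As in \cite{CPZ}, we find a
row with a small sum. Lemma \ref{opt}(a) gives
$\sum_{v\in S}x_v\sum_{j\in S}Q_{vj}=k\lambda$, so
$\sum_{j\in S}Q_{vj}\le k\theta$ for some $v\in S$. Then $Q_{vv}\le k\theta$,
and fewer than $k/2$ terms of this sum exceed $2\theta$. By Lemma
\ref{opt}(b), $v$ is an $(\ell,2\theta)$-center with
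$\ell=\lfloor k/2\rfloor$. Summing over $v$ and using \eqref{theta} and
\eqref{star},
\begin{align*}
\pr\{K_n=k\}&\le e^{-t}+nF(k\theta)
\Bigl(\frac{2e^2nF(2\theta)}{\ell^2}\Bigr)^\ell\\
&\le k^{-k}+Lk^\nu t\Bigl(\frac{2^{\nu+1}e^2Lt}{\ell^2}\Bigr)^\ell.
\end{align*}
The last expression does not depend on $n$, and $t/\ell^2=O(k^{-1}\log k)$.
The theorem follows.
\end{proof}

\subsection{The symmetrized model}
Here the entries $Q_{ij}$, $i\le j$, are still independent. The diagonal ones
have distribution $G$, and we write $F$ for the distribution of the others.
Inequality \eqref{union} remains valid, and we only have to estimate its two
factors again.

\begin{proof}[Proof of Theorem \ref{symm}]
We may assume that $n$ is large, $k\ge2$ and, after scaling, $r=1$. Take
$t=2k$. Then $G(\theta)=2k/n$, and $\theta=\theta(t)\to-\infty$ uniformly in
our range of $k$.

Put $\xi=\max(-M_{12},0)$, $\eta=\max(-M_{21},0)$ and $\beta=2^{\min(1,b)}$. If
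$Q_{12}\le u<0$, then $\xi+\eta\ge2|u|$. Hence $\xi^b+\eta^b\ge\beta|u|^b$, by
convexity if $b\ge1$ and by subadditivity if $b<1$. For $0<s<1$ we have
$\ex\,e^{s\xi^b}<\infty$, so Markov's inequality gives
$F(u)=O(e^{-s\beta|u|^b})$. Consequently, for every fixed $p\in(1,\beta)$ and
large $n$,
\[
nF(\theta)\le nG(\theta)^p=n(2k/n)^p.
\]
If $b\ge1$, take $p=15/8$ and use $k^2=O(n)$. If $b<1$, take any such $p$ and
set $\delta=1-1/p$. In both cases $nF(\theta)=O(k^{1/8})$.

Next choose $z$ with $1-G(z)=k^{-1/3}$, so that $\pr\{Q_{12}>z\}\ge k^{-2/3}$.
Let $h=\lceil k/2\rceil$. Any $k$-set $J$ contains $h$ indices whose diagonal
entries are either all above $z$ or all at most $z$. In the second case,
$D(J,T)$ forces at least $\binom h2-(h-1)=\binom{h-1}2$ specified off-diagonal
entries to be at most $z$. So, for an absolute constant $C$,
\[
\pr\{D(J,T)\}\le2^k\Bigl(k^{-h/3}
+\exp\bigl(-k^{-2/3}\tbinom{h-1}2\bigr)\Bigr)\le C^kk^{-k/6}.
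\]
There are $\binom nkk^{k-2}\le(en)^k$ pairs $(J,T)$. Thus \eqref{union} gives,
for a constant $C'$,
\[
\pr\{K_n\ge k\}\le e^{-2k}+n\bigl(C'k^{1/8-1/6}\bigr)^k=O(ne^{-2k}).\qedhere
\]
\end{proof}

\subsection{The smaller threshold in (D)}
We return to identically distributed entries. To improve the rate $1/16$ for
polylogarithmic $k$, we also compare the minimizer with the midpoint of an edge
of the simplex.

\begin{proof}[Proof of Theorem \ref{printed}]
Put $N=\log^{1+d}n$. By \eqref{clean}, $\pr\{K_n\ge32N\}=o(e^{-N})$. It
suffices to show that $\pr\{K_n=k\}=O(e^{-2k})$ uniformly for $N<k<32N$.

Let $\theta=\theta(2k)$, and choose $w,z$ with $F(w)=n^{-5/4}$ and
$F(z)=n^{-1/4}$. By Chernoff's bound, at least $n^{3/4}/2$ indices have
$Q_{ii}\le z$, except with probability $\exp(-\Omega(n^{3/4}))$. Given this,
two of them have $Q_{ij}\le w$, except with probability
$\exp(-\Omega(n^{1/4}))$. Evaluating the form at $(\be_i+\be_j)/2$, we see
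that, outside an event of probability $O(e^{-2k})$,
\begin{equation}\label{good}
m\le\theta,\qquad\lambda\le(w+z)/2.
\end{equation}

Assume \eqref{good}, and let a minimizer $\bx$ have support $S$ of size $k$.
Take a maximal forest among the pairs in $S$ with entries at most $w$. By Lemma
\ref{opt}(c) and $w<\theta$, it extends to a tree $T$ on $S$ with all entries
at most $\theta$. We claim that, with $\ell=\lfloor k/8\rfloor$, one of the
following holds:
\begin{itemize}
\item[(1)] $\ell$ edges of $T$ have entries at most $w$;
\item[(2)] for some $v$, there are $\ell$ pairs $\{v,j\}\subseteq S$ outside
$T$ with entries at most $z$;
\item[(3)] some $v$ has at least $\ell$ neighbors in $T$.
\end{itemize}
Indeed, if (1) fails, then by maximality of the forest at least $k/2$ indices
$j\in S$ satisfy $Q_{ij}>w$ for all $i\in S\setminus\{j\}$. For such $j$, Lemma
\ref{opt}(a) gives $\lambda>x_j\lambda+(1-x_j)w$, so $Q_{jj}\ge\lambda>w$ as
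well. As $\sum_iQ_{ij}x_i\le(w+z)/2$, it follows that
$\sum_{i:\,Q_{ij}\le z}x_i\ge1/2$. Summing over these $j$, we find $v\in S$
with $Q_{vj}\le z$ for at least $k/4\ge2\ell$ indices $j\in S$. At least
$2\ell-1$ of them differ from $v$, so (2) or (3) holds.

In case (3), $v$ is an $(\ell,\theta)$-center. By \eqref{star}, such a center
exists with probability at most
$n(4e^2k/\ell^2)^\ell=e^{-\Omega(k\log k)}$, since $k>\log n$. In cases (1) and
(2) there are at most $(en)^k$ choices of $(S,T)$, and at most $(k+1)2^k$
choices of the $\ell$ pairs. For each choice, the required inequalities on $T$
and on these pairs hold with probability at most $(2k/n)^{k-1}n^{-\ell/4}$. The
total is at most $n(k+1)(4ek)^kn^{-\ell/4}=e^{-\Omega(k\log n)}$, since
$\log k=o(\log n)$. Both contributions are $o(e^{-2k})$.
\end{proof}

\section{Conclusion}\label{concl}

The polylogarithmic bounds (C) and (D) follow from two properties of an optimal
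support: it is connected by small entries, and it passes the pairwise
second-order test. Both depend only on the relative order of the entries, which
is why no analysis of the tail of $F$ is needed. We leave open whether $K_n$ is
bounded in probability for every continuous $F$.

\end{document}
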